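\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Courant's and Pleijel's nodal domain theorems on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the nodal domains of Laplacian eigenfunctions on the Sierpinski gasket with $N\geq 3$ vertices, where unique continuation fails. Courant's theorem holds for the Dirichlet problem for every $N$, and for the Neumann problem if and only if $N=3$. Pleijel's theorem fails for every $N$ and both boundary conditions. We list all Courant-sharp eigenvalues, and in the Neumann case there are infinitely many. Moreover, the failure of Pleijel's theorem is caused by a single geometric sequence of eigenvalues. When this sequence is removed the theorem holds, and on the planar gasket its sharp constant is $8/9$.
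\end{abstract}

\maketitle

\section{Introduction}

The Laplacian on the \textit{Sierpinski gasket}, defined analytically by Kigami \cite{K1}, is the basic example of a differential operator on a fractal. Its spectrum was determined by Fukushima and Shima \cite{FS,Sh1} through the \textit{spectral decimation} of Rammal and Toulouse \cite{RT}. Much less is known about the sets on which its eigenfunctions keep a sign. In the classical setting these sets are governed by two theorems. Courant's theorem \cite{C} says that a $k$-th eigenfunction has at most $k$ nodal domains. Pleijel's theorem \cite{Pl,BM} improves this to $(\gamma+o(1))k$ with $\gamma<1$ in dimensions at least two, so that Courant's bound is attained only finitely often. In this paper we decide whether these two theorems hold on the gasket, in every dimension.

Fix $N\geq3$ and the vertex set $V_0=\{q_1,\dots,q_N\}$ of a regular simplex in $\mathbb R^{N-1}$. Let $F_i(x)=\frac12(x+q_i)$, and let $\mathcal{SG}_N$ be the nonempty compact set with $\mathcal{SG}_N=\bigcup_iF_i\mathcal{SG}_N$. The planar gasket is $\mathcal{SG}_3$. The image of $\mathcal{SG}_N$ under a composition of $m$ of these maps is an \textit{$m$-cell}, the images of the $q_i$ are its \textit{corners}, and $V_m$ is the set of corners of all $m$-cells. Each point of $V_m\setminus V_0$ is a \textit{junction}: it belongs to exactly two $m$-cells, which we call \textit{adjacent}. There are no other intersections between $m$-cells.

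For $x\in V_m\setminus V_0$ put
\[
L_mu(x)=\sum_y\big(u(x)-u(y)\big),
\]
where $y$ runs over the other corners of the $m$-cells containing $x$. In the \textit{Dirichlet} problem $L_m$ acts on functions vanishing on $V_0$. In the \textit{Neumann} problem $L_mu(x)$ is defined for $x\in V_0$ as twice the same sum. Up to a constant factor, the standard Laplacian is $-\Delta=\lim_m(N+2)^mL_m$. Its eigenfunctions are continuous, and we take them to be real. We set $\varepsilon=0$ in the Dirichlet case and $\varepsilon=1$ in the Neumann case.

Let $R(y)=y(N+2-y)$, and let $\psi:[0,2N]\to[0,2]$ be the inverse of $R|_{[0,2]}$. The function $\Phi(z)=\lim_j(N+2)^j\psi^{j}(z)$, where $\psi^j$ is the $j$-th iterate, is strictly increasing on $[0,2N]$. We use spectral decimation in the following form; see \cite{FS,Sh1,Sh2}, and \cite[Chapter 3]{St2} for $N=3$.

\begin{proposition}\label{dec}
Let $m,n\geq1$.

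(1) If $y\neq2,N+2,2N$, restriction to $V_{m-1}$ is an isomorphism from $\ker(L_m-y)$ onto $\ker(L_{m-1}-R(y))$. Its inverse is given, on each $(m-1)$-cell with corners $p_1,\dots,p_N$, by
\begin{equation}\label{ext}
u\Big(\frac{p_i+p_j}{2}\Big)=\frac{u(p_i)+u(p_j)}{N+2-y}+\frac{2\sum_lu(p_l)}{(2-y)(N+2-y)}.
\end{equation}

(2) The number $2$ is an eigenvalue of $L_m$ only if $m=1$ and $\varepsilon=0$. Functions in $\ker(L_m-(N+2))$ vanish on $V_{m-1}$.

(3) The eigenvalues of $-\Delta$ below $(N+2)^n\Phi(2N)$ are, with multiplicity, the numbers $(N+2)^n\Phi(z)$, where $z<2N$ is an eigenvalue of $L_n$. The corresponding eigenfunctions satisfy $L_{n+j}u=\psi^j(z)u$ for all $j\geq0$.
\end{proposition}

Apart from $2N$, the eigenvalues of $L_1$ are $2$ and $N+2$ in the Dirichlet case, and $0$ and $N$ in the Neumann case. In both cases the multiplicities are $1$ and $N-1$. Since $\Phi(2N)=(N+2)\Phi(2)$, every positive eigenvalue of $-\Delta$ can be written uniquely as
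\[
\lambda=(N+2)^n\Phi(z),\qquad n\geq1,\quad 2\leq z<2N,
\]
with $z$ an eigenvalue of $L_n$. We say that $\lambda$ and its eigenfunctions have \textit{type} $(n,z)$. The eigenvalues of type $(m+1,N)$, namely
\[
\Lambda_m=(N+2)^{m+1}\Phi(N),
\]
will be called \textit{exceptional}. They occur for $m\geq0$ in the Neumann case. In the Dirichlet case they occur for $m\geq1$ if $N\geq4$, and for $m\geq2$ if $N=3$. The books \cite{K2,St2} contain further background.

A \textit{nodal domain} of an eigenfunction $u$ is a connected component of $\{u\neq0\}$. Let $\nu(u)$ be the number of nodal domains, and let $\nu(\lambda)$ be its maximum over the eigenspace of $\lambda$. Let $k(\lambda)$ be the smallest label of $\lambda$, that is, one plus the number of eigenvalues below $\lambda$, counted with multiplicity. We call $\lambda$ \textit{Courant-sharp} if one of its eigenfunctions has exactly $k(\lambda)$ nodal domains.

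Neither classical proof is available here. Courant's proof uses unique continuation, whereas the gasket has eigenfunctions supported in arbitrarily small sets \cite{FS,BK}. Without unique continuation the variational argument gives only the bound $k+r-1$, where $r$ is the multiplicity; see \cite{DGLS,KS}. On the gasket $r$ can be comparable to $k$. Pleijel's proof compares the constants in the Faber--Krahn inequality and in Weyl's law. It has been extended to Neumann problems \cite{Po,L} and to non-collapsed RCD spaces \cite{DFV}, but on the gasket the Weyl limit does not exist \cite{FS}. Pleijel's theorem does fail on metric graphs \cite{HKMP}, which are locally one-dimensional. The spectral dimension $d_S=2\log N/\log(N+2)$ of $\mathcal{SG}_N$, however, exceeds $1$ and tends to $2$ as $N\to\infty$.

The closest results on the gasket concern extrema. Dalrymple, Strichartz and Vinson \cite{DSV} showed that a harmonic function has at most one extremum along an edge; see \cite{HIN} for higher dimensions. Qiu and Tian counted the extrema of eigenfunctions along edges \cite{QT1}, and found the order of growth $\lambda^{d_S/2}$ for the number of extrema on $\mathcal{SG}_3$ \cite{QT2}. As far as we know, neither Courant's nor Pleijel's theorem had been proved or disproved on any $\mathcal{SG}_N$. For the first of them we have:

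\begin{theorem}\label{thm1}
Let $\lambda$ be an eigenvalue of $-\Delta$ on $\mathcal{SG}_N$.

(1) In the Dirichlet case, and in the Neumann case with $N=3$, we have $\nu(\lambda)\leq k(\lambda)$.

(2) In the Neumann case with $N\geq4$, we have $\nu(\lambda)\leq k(\lambda)$ unless $\lambda=\Lambda_m$ with $m\geq1$. For these eigenvalues $\nu(\lambda)=k(\lambda)+\lfloor N/2\rfloor-1$.
\end{theorem}

Pleijel's theorem fails because of the exceptional eigenvalues.

\begin{theorem}\label{thm2}
Let $\Lambda_m$ be an exceptional eigenvalue with $m\geq1$. Then $k(\Lambda_m)=N^m+1$ and
\[
\nu(\Lambda_m)=\begin{cases}2\lfloor N^m/2\rfloor&\text{in the Dirichlet case},\\ N^m+\lfloor N/2\rfloor&\text{in the Neumann case}.\end{cases}
\]
Consequently $\limsup_{\lambda\to\infty}\nu(\lambda)/k(\lambda)=1$ for every $N\geq3$ and both boundary conditions.
\end{theorem}

\begin{theorem}\label{thm3}
The Courant-sharp Neumann eigenvalues are $0$ and $\Lambda_m$, $m\geq0$. The Courant-sharp Dirichlet eigenvalues are those with $k(\lambda)\in\{1,2,4\}$ if $N=3$, and those with $k(\lambda)\in\{1,2\}$ if $N\geq4$.
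\end{theorem}

There are only $O(\log\lambda)$ distinct exceptional eigenvalues below $\lambda$. Removing them restores Pleijel's theorem.

\begin{theorem}\label{thm4}
Let $\gamma_N$ be the upper limit of $\nu(\lambda)/k(\lambda)$ as $\lambda\to\infty$ through the non-exceptional eigenvalues. For both boundary conditions,
\[
\gamma_3=\frac89,\qquad\text{and}\qquad\frac4{N+2}\leq\gamma_N\leq\frac{4N}{(N-1)(N+2)}<1\quad\text{for }N\geq4.
\]
\end{theorem}

We do not determine the exact value of $\gamma_N$ for $N\geq4$.

In Section 2 we bound $\nu(u)$ in terms of the signs of the sums of $u$ over the corners of cells. Section 3 treats the exceptional eigenvalues. Section 4 treats the others and proves Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. Section 5 proves Theorem \ref{thm4}.

\section{Nodal domains and cell sums}

For an $m$-cell $A$, let $S_A$ be the sum of $u$ over the corners of $A$. The passage from vertices to cells is standard in the spectral theory of the gasket; see \cite{St1}. For a corner $x$ of $A$, put $S_{A,x}=S_B$ if $x$ is the junction of $A$ and $B$. If $x\in V_0$, put $S_{A,x}=-S_A$ in the Dirichlet case and $S_{A,x}=S_A$ in the Neumann case. The equation $L_mu=zu$ then reads
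\begin{equation}\label{junction}
S_A+S_{A,x}=(2N-z)u(x)\quad\text{for all $A$ and all corners $x$ of $A$}.
\end{equation}
Summing over the corners gives
\begin{equation}\label{neighbors}
\sum_xS_{A,x}=(N-z)S_A.
\end{equation}

Let $A_x$ be the $(m+1)$-cell in $A$ containing $x$. Suppose that $L_{m+1}u=yu$ with $y\neq2,N+2,2N$, so that $z=R(y)$. By (\ref{ext}),
\begin{equation}\label{sub}
S_{A_x}=\frac{2N-y}{N+2-y}\Big(u(x)+\frac{S_A}{2-y}\Big).
\end{equation}
Since $2N-R(y)=(2-y)(N-y)$, for $y\neq N$ we can combine this with (\ref{junction}) to get
\begin{equation}\label{sub2}
S_{A_x}=c(y)\big(S_{A,x}+(N+1-y)S_A\big),
\end{equation}
where $c(y)=(2N-y)/\big((2-y)(N-y)(N+2-y)\big)$. Note that $c(y)>0$ for $0\leq y<2$ and for $N<y<N+2$.

Now let $u$ be an eigenfunction of type $(n,z)$. As in \cite{DSV,QT1}, we control $u$ along an edge by a condition that passes from the edge to both of its halves.

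\begin{lemma}\label{edge}
Let $p,p'$ be corners of an $m$-cell $A$, where $m\geq n$. If $\delta=\min\{u(p),u(p'),S_A/N\}$ is positive, then $u\geq\delta$ on the segment from $p$ to $p'$.
\end{lemma}

\begin{proof}
The eigenvalue $y$ at level $m+1$ lies in $[0,2)$. On this interval the coefficients in (\ref{ext}) and (\ref{sub}) are positive and increasing in $y$. Comparing with $y=0$, we get
\[
u\Big(\frac{p+p'}2\Big)\geq\frac{2\delta+N\delta}{N+2}=\delta,\qquad
S_{A_p},\,S_{A_{p'}}\geq\frac{2N}{N+2}\Big(\delta+\frac{N\delta}2\Big)=N\delta.
\]
So the same lower bounds hold for the two halves of the segment, in the cells $A_p$ and $A_{p'}$. By induction $u\geq\delta$ at all dyadic points of the segment, and by continuity at all of its points.
\end{proof}

Call a cell \textit{positive} or \textit{negative} according to the sign of its sum. Let $G(u)$ be the graph whose vertices are the positive and the negative $n$-cells, two of them being joined if they are adjacent and have the same sign.

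\begin{lemma}\label{reduction}
The number $\nu(u)$ is at most the number of components of $G(u)$.
\end{lemma}

\begin{proof}
Let $A$ be a positive $m$-cell, $m\geq n$. By Lemma \ref{edge}, all corners of $A$ at which $u>0$ lie in one nodal domain, which we denote by $D(A)$. If $A$ and $B$ are adjacent positive $m$-cells, then $u>0$ at their junction by (\ref{junction}), so $D(A)=D(B)$.

Every positive nodal domain contains a small cell, and so equals $D(A)$ for a positive cell $A$ of some level $m\geq n$. We show that this level can be lowered to $n$. Let $A$ be an $m$-cell with $m\geq n$, and suppose that $A_x$ is positive.

If $S_A>0$, choose a corner $x'$ of $A$ with $u(x')>0$. By (\ref{sub}), $A_{x'}$ is positive. It is equal or adjacent to $A_x$, so $D(A_x)=D(A_{x'})=D(A)$.

If $S_A\leq0$, then $u(x)>0$ by (\ref{sub}). By (\ref{junction}), $x$ is then the junction of $A$ with a positive $m$-cell $B$, and $D(A_x)=D(B)$.

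Thus $D$ maps the positive components of $G(u)$ onto the positive nodal domains. The same argument applies to $-u$.
\end{proof}

We count the components as follows. The $N$ subcells $A_x$ of an $(n-1)$-cell $A$ are pairwise adjacent. The positive ones, if there are any, form the \textit{positive class} of $A$, and the negative ones form its \textit{negative class}. Each component of $G(u)$ is a union of classes. Give a class the \textit{weight} $1/j$ if its component consists of $j$ classes. For a cell $X$ of level at most $n-1$, let $w(X)$ be the total weight of the classes in $X$. Then
\begin{equation}\label{weights}
\nu(u)\leq\sum_Aw(A),\qquad w(A)\leq2,
\end{equation}
where $A$ runs over the $(n-1)$-cells. If $x$ is the junction of $A$ and $B$, and $A_x,B_x$ are both positive or both negative, we say that their classes are \textit{linked} at $x$. A linked class has weight at most $\frac12$.

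We also need the labels of the eigenvalues. Let $M_m(z)$ be the number of eigenvalues of $L_m$ below $z$, so that $k(\lambda)=M_n(z)+1$ for $\lambda$ of type $(n,z)$. All such counts include multiplicity. The operator $L_m$ acts on a space of dimension
\[
d_m=\tfrac12(N^{m+1}-N)+\varepsilon N.
\]
The following facts are consequences of Proposition \ref{dec}, and we include the short proof.

\begin{lemma}\label{count}
Let $n\geq1$ and $P=N^{n-1}$.

(1) The spectrum of $L_n$ lies in $[0,2]\cup[N,N+2]\cup\{2N\}$. Moreover $M_n(2N)=NP$ and $M_n(N)=P$.

(2) If $n\geq2$ and $N<z\leq N+2$, then
\begin{equation}\label{index}
M_n(z)=d_{n-1}+\#\{\text{eigenvalues of $L_{n-1}$ in $(R(z),2N)$}\}.
\end{equation}
If in addition $R(z)<N+2$, then
\begin{equation}\label{index2}
M_n(z)\geq\frac{(N-1)(N+2)}{2N}P+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Give the points of $V_0$ mass $\frac12$ and the junctions mass $1$. Then $L_n$ is self-adjoint and nonnegative, and $\langle(2N-L_n)u,u\rangle=\sum_AS_A^2$. So $L_n\leq2N$, and $\ker(L_n-2N)$ consists of the functions whose cell sums all vanish. The map $u\mapsto(S_A)$ is onto. Indeed, a vector orthogonal to its range takes opposite values on adjacent cells, and every cell is one of three pairwise adjacent cells. Hence $M_n(2N)=N^n$.

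An eigenvalue $y\neq2,N+2,2N$ satisfies $0\leq R(y)\leq2N$, which locates the spectrum. For $n\geq2$, the map $R$ matches the eigenvalues of $L_n$ below $N$ with those of $L_{n-1}$ below $2N$. So $M_n(N)=P$, and this also holds for $n=1$ by the list in Section 1.

The multiplicity of $N$ for $L_n$ is that of $2N$ for $L_{n-1}$. So for $n\geq2$ exactly $d_{n-1}$ eigenvalues of $L_n$ are at most $N$. Since $R$ decreases on $[N,N+2]$, we get (\ref{index}). Taking $z=N+2$ shows that $N+2$ has multiplicity $N^n-d_{n-1}-N^{n-1}+\varepsilon$ for $L_n$, a formula which is also correct for $n=1$. Adding the multiplicity of $N+2$ for $L_{n-1}$ to $d_{n-1}$ gives (\ref{index2}).
\end{proof}

\section{Nodal domains for the exceptional eigenvalues}

By Proposition \ref{dec}, the eigenfunctions of $\Lambda_m$ correspond to the functions on $V_m$ that satisfy the boundary condition and have $S_A=0$ for every $m$-cell $A$. Lemma \ref{count} gives $k(\Lambda_m)=N^m+1$.

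\begin{lemma}\label{upper}
Let $u$ be an eigenfunction of $\Lambda_m$, $m\geq1$, which is nonzero at $b$ points of $V_0$. Then $\nu(u)\leq N^m+\lfloor b/2\rfloor$. If $b=0$, then $\nu(u)\leq2\lfloor N^m/2\rfloor$.
\end{lemma}

\begin{proof}
Here $n=m+1$, and (\ref{sub}) gives $S_{A_x}=Nu(x)/2$. So a class containing a subcell $A_x$ with $x\notin V_0$ is linked at $x$. There are at most $2N^m$ classes, and at most $b$ of them are not linked. Hence $\nu(u)\leq N^m+b/2$ by (\ref{weights}). If $b=0$, every component contains at least two classes, so there are at most $\lfloor N^m/2\rfloor$ components of each sign.
\end{proof}

For lower bounds we let $u$ alternate along paths of cells. A \textit{chain} of length $r$ is a sequence $x_0,A_1,x_1,\dots,A_r,x_r$ of distinct $m$-cells $A_t$ and points $x_t$, where $x_{t-1},x_t$ are distinct corners of $A_t$. It is \textit{open} if $x_0,x_r\in V_0$, and \textit{closed} if $x_0=x_r$ and $r\geq3$.

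Any two points of $V_0$ are joined by a chain through all $m$-cells (compare \cite{KM}). This is trivial for $m=0$. For the induction step, order the $1$-cells so that the two points lie in the first and the last, and concatenate the chains through the individual $1$-cells. For $m\geq1$ the same concatenation gives two further kinds of chains. Any set of at least two $1$-cells is covered exactly by an open chain, and the whole gasket is covered by a closed chain.

\begin{lemma}\label{chains}
Take a family of chains with no cell in common, each of them open or closed of even length. In the Dirichlet case assume that all are closed. Put $u(x_t)=(-1)^t$ along each chain, and $u=0$ at the other points of $V_m$. Then $u$ extends to an eigenfunction of $\Lambda_m$, and each nodal domain contains at most one point of $V_m$.
\end{lemma}

\begin{proof}
A junction belongs to only two cells. So the values of $u$ at the corners of an $m$-cell either all vanish or are $1,-1,0,\dots,0$ in some order. In particular all cell sums vanish.

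Let $u(x)=1$, and let $W$ be the union of the $m$-cells containing $x$. Then $u\leq0$ at all other corners of these cells, and $W$ meets the remaining cells only at such corners. Hence $W\cap\{u>0\}$ is open and closed in $\{u>0\}$. It therefore contains the nodal domain of $x$, and it contains no other point of $V_m$. The case $u(x)=-1$ is symmetric.
\end{proof}

\begin{proposition}\label{exceptional}
For $m\geq1$ the number $\nu(\Lambda_m)$ is as stated in Theorem \ref{thm2}. In the Neumann case $\Lambda_m$ is Courant-sharp for every $m\geq0$.
\end{proposition}

\begin{proof}
The upper bounds are in Lemma \ref{upper}. By Lemma \ref{chains}, an open chain of length $r$ contributes $r+1$ nodal domains, and a closed chain of even length $r$ contributes $r$.

In the Neumann case, divide the $1$-cells into $\lfloor N/2\rfloor$ groups of two or three, and cover each group by an open chain. This gives $N^m+\lfloor N/2\rfloor$ nodal domains. A single open chain through all $m$-cells gives at least $N^m+1$ nodal domains. It gives no more, by Lemma \ref{upper} with $b=2$ if $m\geq1$, and by (\ref{weights}) if $m=0$.

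In the Dirichlet case, take a closed chain through all $m$-cells. If $N$ is even, it gives $N^m$ nodal domains. If $N$ is odd, then $N^m\geq5$, and we delete the cell containing $q_1$. Its two neighbors in the chain lie in the same $(m-1)$-cell and are therefore adjacent. We obtain a closed chain of even length $N^m-1$.
\end{proof}

\section{Nodal domains for the other eigenvalues}

By Lemma \ref{count}, a non-exceptional eigenvalue of type $(n,z)$ with $n\geq2$ has $N<z\leq N+2$. We keep the notation $P=N^{n-1}$. By (\ref{weights}) we always have
\begin{equation}\label{crude}
\nu(u)\leq2P.
\end{equation}
To improve this, suppose $z<N+2$ and put $\kappa=N+1-z\in(-1,1)$. We write $T$ for the sums over $(n-1)$-cells, keeping $S$ for $n$-cells. Only signs matter, so we drop the positive factor in (\ref{sub2}) and write
\begin{equation}\label{ST}
S_{A_x}=T_{A,x}+\kappa T_A.
\end{equation}
If $T_A\neq0$, the class of $A$ with the sign of $T_A$ is called \textit{principal}.

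\begin{lemma}\label{link}
(1) Suppose $T_A>0$ and $S_{A_x}>0$. If $x\in V_0$, then $\varepsilon=1$. If $x$ is the junction of $A$ and $B$, then the principal class of $A$ is linked at $x$, provided that either $\kappa>0$, or $\kappa<0$ and $T_B<T_A/|\kappa|$. The same holds with all signs of sums reversed.

(2) Suppose $\kappa>0$. If $T_A=0$, then $w(A)\leq1$. In general $w(A)\leq\frac32$, unless $\varepsilon=1$ and $A$ meets $V_0$. Consequently $\nu(u)\leq\frac32P+\frac N2\varepsilon$.
\end{lemma}

\begin{proof}
If $x\in V_0$ and $\varepsilon=0$, then $S_{A_x}=(\kappa-1)T_A<0$. If $x$ is a junction, then
\[
S_{B_x}=T_A+\kappa T_B=(1-\kappa^2)T_A+\kappa S_{A_x},
\]
which is positive under either hypothesis. This proves (1), and also (2) when $T_A\neq0$. If $T_A=0$, then $S_{A_x}=0$ for $x\in V_0$, while $S_{A_x}=T_B$ and $S_{B_x}=\kappa T_B$ at a junction. So every class of $A$ is linked.
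\end{proof}

These bounds will suffice for $N\geq4$. For $N=3$ we group the $(n-1)$-cells in threes. By Proposition \ref{dec} and Lemma \ref{count}, when $N=3$ no $L_m$ has an eigenvalue in $(3,3.6)$, because $R$ maps this interval into $(5,6)$. For $m\geq2$ there is none in $(1.39,3)$, because $\psi(5)<1.39$. Also, the fixed point $4$ of $R$ is never an eigenvalue.

\begin{lemma}\label{three}
Let $N=3$, and let $X$ be an $(n-2)$-cell.

(1) If $R(z)=5$, then $w(X)\leq4$.

(2) If $3\leq R(z)<4$, then $w(X)\leq5$, unless $\varepsilon=1$ and $X$ meets $V_0$.
\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be the $(n-1)$-cells in $X$, with sums $t_1,t_2,t_3$, and let $\Sigma=t_1+t_2+t_3$. Call the three junctions between them \textit{inner}. Let $x_i$ be the corner of $X$ in $A_i$, and let $t_i'=T_{A_i,x_i}$. By (\ref{neighbors}),
\begin{equation}\label{outer}
t_i'=(4-R(z))t_i-\Sigma.
\end{equation}
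If all $t_i$ vanish, then $X$ has no classes. So assume that they do not all vanish.

(1) Here $0<\kappa<1$, and $u$ vanishes on $V_{n-2}$. So $t_i'=-t_i$ by (\ref{junction}), and $\Sigma=0$ by (\ref{outer}). We may assume $t_3<0\leq t_1,t_2$. The positive classes of $A_1$ and $A_2$ are linked to each other, so the positive classes in $X$ have total weight at most $2$. The subcell of $A_3$ at $x_3$ has sum $(\kappa-1)t_3>0$. By Lemma \ref{link}, a negative class of $A_3$ is therefore linked at an inner junction. So the negative classes also have total weight at most $2$.

(2) Put $s=-\kappa=z-4>0$, so that $4-R(z)=s^2+3s$. There are two possibilities. If $R(z)\geq3.6$, then $s<\frac17$. If $R(z)=3$, then $s^2+3s=1$ and $s<\frac13$. In the latter case $L_{n-2}u=6u$, so $\Sigma=0$ by (\ref{sub}).

We may assume that each $A_i$ has two classes and that there is no link at an inner junction, since otherwise $w(X)\leq5$. It then suffices to find two linked classes. Normalize so that $t_1=1=\max_i|t_i|$ and $t_2\leq t_3$.

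By (\ref{outer}), $t_1'\leq2<1/s$. So by Lemma \ref{link} the positive class of $A_1$ is linked at each corner where $A_1$ has a positive subcell. This corner can only be $x_1$. Hence $t_1'-s>0$, that is, $\Sigma<s^2+2s$.

Put $r=-t_2\geq(1-\Sigma)/2$. If $s<\frac17$, then $\Sigma<\frac13<r$ and $s^2+3s<\frac12$, so $t_2'>-\frac32r$. If $R(z)=3$, then $r\geq\frac12$ and $t_2'=-r$. In both cases $t_1,t_3,t_2'$ all exceed $-r/s$. By Lemma \ref{link}, the negative class of $A_2$ is linked too.
\end{proof}

The next lemma supplies the lower bounds.

\begin{lemma}\label{lower}
Let $m\geq1$.

(1) The eigenvalue of type $(m+1,N+2)$ has $\nu(\lambda)\geq2N^m$.

(2) If $N=3$, the eigenvalue of type $(m+2,z)$ with $R(z)=5$ has $\nu(\lambda)\geq4\cdot3^m$. In the Dirichlet case this also holds for $m=0$.
\end{lemma}

\begin{proof}
Take a closed chain through all $m$-cells. In each cell $A$, put $e=1$ at the corner $p$ where the chain enters, $e=-1$ at the corner $p'$ where it leaves, and $e=0$ at the other corners. Define $u=0$ on $V_m$, and $u=e(x)+e(x')$ at the midpoint of any two corners $x,x'$ of $A$. Then $S_{A_x}=(N-2)e(x)$, and (\ref{junction}) shows that $L_{m+1}u=(N+2)u$. For $m=0$ and the Dirichlet condition, the same holds with any two corners $p,p'$. As $u$ vanishes on $V_m$ and takes both signs in each $m$-cell, (1) follows.

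For (2), extend $u$ to $V_{m+2}$ by (\ref{ext}) with $y=z\in(3,5)$, and then to an eigenfunction of $-\Delta$. On $A$ it is odd under the reflection exchanging $p$ and $p'$, so it vanishes on the axis of this reflection. Let $p''$ be the third corner. We have $u(\frac{p+p''}2)=1$ and
\[
u\Big(\frac{3p+p'}4\Big)=\frac2{(2-z)(5-z)}<0.
\]
Both points lie on the same side of the axis. So $A$ contains at least two nodal domains on each side.
\end{proof}

\begin{proposition}\label{strict}
Let $\lambda$ be non-exceptional of type $(n,z)$ with $n\geq2$. Then $\nu(\lambda)<k(\lambda)$, with one exception: for $N=3$ there is a Dirichlet eigenvalue with $\nu(\lambda)=k(\lambda)=4$.
\end{proposition}

\begin{proof}
Write $\nu=\nu(\lambda)$ and $k=k(\lambda)$. First let $N\geq4$. If $z<N+1$, then Lemma \ref{link} and (\ref{index}) give
\begin{equation}\label{big1}
\nu\leq\tfrac32P+\tfrac N2\varepsilon,\qquad k\geq\tfrac N2(P-1)+\varepsilon N+1.
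\end{equation}
As $P\geq N$, we get $k-\nu\geq\frac12N(N-4)+1>0$. If $z\geq N+1$, then $R(z)\leq N+1$, and (\ref{crude}) and (\ref{index2}) give
\begin{equation}\label{big2}
\nu\leq2P,\qquad k>\frac{(N-1)(N+2)}{2N}P>2P.
\end{equation}

Now let $N=3$. We distinguish four cases.

Case 1: $R(z)=5$. By Lemma \ref{three} and (\ref{index}),
\[
\nu\leq\tfrac43P,\qquad k=\tfrac32P-\tfrac12+3\varepsilon.
\]
So $\nu<k$ unless $\varepsilon=0$ and $P=3$. In that case $\nu=k=4$, by Lemma \ref{lower}.

Case 2: $4<R(z)<5$. Here $\kappa>0$. By Lemma \ref{link} and (\ref{index2}),
\[
\nu\leq\tfrac32P+\tfrac32\varepsilon,\qquad k\geq\tfrac53P+\varepsilon+1,
\]
so $\nu<k$.

Case 3: $3\leq R(z)<4$. Here $z>4$. By (\ref{index}) we have $M_n(4)+M_{n-1}(4)=d_{n-1}+P$, and $M_1(4)=1+2\varepsilon$. Solving this recursion gives
\[
M_n(4)=\tfrac{15}8P-\tfrac34+\tfrac32\varepsilon+(-1)^{n-1}\big(\tfrac12\varepsilon-\tfrac18\big).
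\]
Together with Lemma \ref{three}, this yields
\[
\nu\leq\tfrac53P+3\varepsilon,\qquad k\geq\tfrac{15}8P+\tfrac18+\tfrac54\varepsilon.
\]
So $\nu<k$ if $\varepsilon=0$ or $P\geq9$. If $\varepsilon=1$ and $P=3$, then $\nu\leq6<7\leq k$ by (\ref{crude}).

Case 4: $R(z)<3$. By Lemma \ref{count}, $L_{n-1}$ has $\frac23P$ eigenvalues in $[3,6)$. Hence
\[
\nu\leq2P,\qquad k\geq\tfrac{13}6P-\tfrac12+3\varepsilon,
\]
and $\nu<k$ unless $\varepsilon=0$ and $P=3$. In that case either $z=5$ and $k=7>2P$, or $R(z)=2$ and $k=6$. If $R(z)=2$, the three sums $T_A$ are equal and nonzero. By (\ref{ST}), the six $2$-cells not meeting $V_0$ then lie in one component of $G(u)$, so $\nu\leq4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
Propositions \ref{exceptional} and \ref{strict} cover all eigenvalues except the following. The Neumann eigenvalue $0$ has $\nu=k=1$. The Neumann eigenvalue $\Lambda_0$ has $\nu=k=2$, by (\ref{weights}) and Proposition \ref{exceptional}. The Dirichlet eigenvalue of type $(1,2)$ has equal cell sums, so $\nu=k=1$ by Lemma \ref{reduction}. The Dirichlet eigenvalue of type $(1,N+2)$ has $k=2$. Its eigenfunctions change sign, so $\nu=2$ by (\ref{weights}). Since $k(\Lambda_m)=N^m+1$, the three theorems follow.
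\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $\lambda$ be non-exceptional of type $(n,z)$, with $n\geq5$. All $O(1)$ terms below are uniform in $\lambda$.

\textbf{1. The case $N\geq4$.} The upper bound follows from (\ref{big1}) and (\ref{big2}), because $3/N\leq4N/((N-1)(N+2))$. For $z=N+2$, (\ref{index}) gives $k=\frac{N+2}2P+O(1)$, and Lemma \ref{lower} gives $\nu\geq2P$. This is the lower bound.

\textbf{2. The case $N=3$.} We use the four cases in the proof of Proposition \ref{strict}. Case 1 and Lemma \ref{lower} show that $\gamma_3\geq\frac89$. In Cases 1 and 3 we already have $\nu\leq\frac89k+O(1)$. It remains to prove the same inequality in Cases 2 and 4.

Put $z_1=R(z)$ and $z_2=R(z_1)$, and write $U$ for the sums over $(n-2)$-cells. Suppose that $z<5$. Then in both cases (\ref{sub2}) gives, up to a positive factor which we drop,
\begin{equation}\label{TU}
T_{X_x}=U_{X,x}+(4-z_1)U_X,\qquad\sum_xU_{X,x}=(3-z_2)U_X,
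\end{equation}
where the second identity is (\ref{neighbors}). In the next two lemmas $Y$ is an $(n-3)$-cell that does not meet $V_0$.

\begin{lemma}\label{nine1}
If $4<z_1<5$ and $z_2\leq\frac12$, then $w(Y)\leq\frac{40}3$.
\end{lemma}

\begin{proof}
Put $\sigma=z_1-4$. Then $z_2=(4+\sigma)(1-\sigma)$, so $\frac78\leq\sigma<1$. Also $\sigma=3\kappa-\kappa^2$, so $\frac14<\kappa<\frac12$.

Let $A$ be one of the nine $(n-1)$-cells in $Y$. By Lemma \ref{link}, $w(A)\leq\frac43$ unless $T_A\neq0$, the principal class of $A$ has weight $\frac12$, and its other class has weight $1$. As $8\cdot\frac32+\frac43=\frac{40}3$, it suffices to show that this cannot happen for all nine cells. Suppose that it does. Then no non-principal class in $Y$ is linked, and each principal class is linked to exactly one other class.

Let $X$ be an $(n-2)$-cell in $Y$. If two of its $(n-1)$-cells have sums of the same sign, their principal classes are linked to each other. So exactly two have the same sign, and we call the third, $C$, the \textit{minority cell} of $X$. Up to an overall sign the three sums are $a,b,-c$ with $a,b,c>0$.

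There is no link between $C$ and the other two cells, since it would involve a non-principal class. By Lemma \ref{link} and (\ref{ST}), this forces
\begin{equation}\label{minority}
\kappa a\leq c,\qquad\kappa b\leq c.
\end{equation}
It also forces the principal class of $C$ to be linked at the corner of $X$ lying in $C$. By (\ref{outer}), the subcell at that corner has sum $(1+\sigma-\kappa)c-a-b$. This sum is negative, so $a+b-c>0$. On the other hand, summing (\ref{TU}) over $x$ gives $a+b-c=(\sigma^2-1)U_X$. Hence $U_X$ is nonzero and has the sign of the minority cell of $X$.

Two of the three $(n-2)$-cells $X,X',X''$ in $Y$ have sums of the same sign. Say $U_X\geq U_{X'}>0$, and let $x$ be the junction of $X$ and $X'$. Then $T_{X'_x}=U_X-\sigma U_{X'}>0$, so $X'_x$ is the minority cell of $X'$. Its positive class is linked at $x$, so the positive class of $X_x$ is principal. Hence $X_x$ is the minority cell of $X$, and
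\[
0<T_{X_x}=U_{X'}-\sigma U_X\leq(1-\sigma)U_X.
\]
If $U_{X''}$ were positive, the same argument applied to $X$ and $X''$ would give $X$ a second minority cell. So $U_{X''}<0$, and the subcell of $X$ at its junction with $X''$ has sum $U_{X''}-\sigma U_X<-\sigma U_X$. Now (\ref{minority}) gives $\kappa\sigma<1-\sigma$. This is impossible, since $\kappa\sigma>\frac7{32}$ and $1-\sigma\leq\frac18$.
\end{proof}

\begin{lemma}\label{nine2}
If $z_1<3$ and $z_2\geq4.7$, then $w(Y)\leq17$.
\end{lemma}

\begin{proof}
Here $0<z_1\leq1.39$. So $\tau=4-z_1>2.6$, and $s=-\kappa$ satisfies $0.7<s<1$. If $U$ vanishes on the three $(n-2)$-cells in $Y$, then (\ref{neighbors}) and (\ref{sub2}) show that $Y$ has no classes. Otherwise choose $X$ among these cells with $|U_X|$ maximal, and normalize so that $U_X=1$.

Let $x$ be a corner of $X$ at which $v=U_{X,x}$ is largest, and let $A=X_x$. By (\ref{TU}), $v\geq-\frac23$ and $T_A=\tau+v>0$. The other two cells in $X$ have sums at most $T_A$, and $T_{A,x}=1+\tau v$.

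If $x$ is not a corner of $Y$, then $v\leq1$, and hence $T_{A,x}\leq T_A$. If $x$ is a corner of $Y$, then $v\leq(3-z_2)+2\leq0.3$, and
\[
S_{A_x}=1+(\tau-s)v-s\tau\leq1+0.3\tau-0.7\tau<0.
\]
By Lemma \ref{link}, in both situations $A$ either has no positive class, or has one that is linked to another class in $Y$. So $w(Y)\leq18-1$.
\end{proof}

We now finish Case 2. Applying (\ref{index}) at levels $n$ and $n-1$, and using $d_{n-1}-d_{n-2}=P$, we get
\[
M_n(z)=\tfrac53P+M_{n-2}(z_2).
\]
If $z_2\leq\frac12$, Lemma \ref{nine1} gives $\nu\leq\frac{40}{27}P+O(1)\leq\frac89k+O(1)$. If $z_2>\frac12$, then
\[
M_{n-2}(z_2)\geq M_{n-3}\big(R(\tfrac12)\big)=M_{n-3}(3)=\tfrac1{27}P.
\]
So $k\geq\frac{46}{27}P$, while $\nu\leq\frac32P+O(1)$. The ratio of the leading terms is $\frac{81}{92}<\frac89$.

Finally consider Case 4. If $z_2\geq4.7$, Lemma \ref{nine2} gives $\nu\leq\frac{17}9P+O(1)$, while $k\geq\frac{13}6P-O(1)$. The ratio is $\frac{34}{39}<\frac89$. If $z_2<4.7$, which includes $z=5$, then $L_{n-1}$ has at most $M_{n-2}(4.7)$ eigenvalues in $[0,z_1]$. Since $R(4.7)=1.41$, formula (\ref{index}) gives
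\[
M_{n-2}(4.7)=d_{n-3}+\tfrac2{27}P=\tfrac{13}{54}P+O(1).
\]
Hence $k\geq(\frac52-\frac{13}{54})P-O(1)=\frac{61}{27}P-O(1)$, while $\nu\leq2P$. The ratio is $\frac{54}{61}<\frac89$.

Therefore $\gamma_3=\frac89$, which completes the proof of Theorem \ref{thm4}. \qed

\end{document}
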